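\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\plov}{\operatorname{plov}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[A short proof of the lower bound for $\mathrm{plov}$]{A short proof of the lower bound for polynomial volume growth of automorphisms of zero entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

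\begin{abstract}
Consider an automorphism $f$ of a $d$-dimensional normal projective variety with $\deg_1(f^n)\asymp n^k$.
Hu and Jiang proved that its polynomial volume growth satisfies the sharp inequality
\[
\mathrm{plov}(f)\ge d+\frac{k(k+2)}{4},
\]
and that $\mathrm{plov}(f)=d^2$ exactly when $k=2d-2$.
We give a short, self-contained proof of both statements in arbitrary characteristic.
We write $\mathrm{plov}(f)$ as a sum of $d$ positive integers, of which the first is $k+1$ and the last is $1$, and deduce from the Hodge index theorem that consecutive terms drop by at most $2$.
The same estimate also proves the Second Gap Principle conjectured by Hu and Jiang: $\mathrm{plov}(f)$ never lies strictly between $(d-1)^2+1$ and $d^2$.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over an algebraically closed field, whose characteristic is arbitrary.
We fix a normal projective variety $X$ of dimension $d\ge1$, an ample divisor $H$ on $X$, and an automorphism $f$ of $X$.
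The \emph{first degree} of $f^n$ and the \emph{$n$-th orbit sum} of $H$ are
\[
\deg_1(f^n)\coloneqq (f^n)^*H\cdot H^{d-1}
\qquad\text{and}\qquad
\Delta_n=\Delta_n(f,H)\coloneqq\sum_{i=0}^{n-1}(f^i)^*H.
\]
The number $\Delta_n^d$ is the volume of the iterated graph $\{(x,f(x),\ldots,f^{n-1}(x))\}\subseteq X^n$.
Its growth exponent
\[
\plov(f)\coloneqq\limsup_{n\to\infty}\frac{\log \Delta_n^d}{\log n}
\]
is the \emph{polynomial volume growth} of Cantat and Paris-Romaskevich \cite{CPR21}.
We are concerned with the case of zero entropy, in which $\deg_1(f^n)\asymp n^k$ for some $k$.
Then $\plov(f)+1$ is also the Gelfand--Kirillov dimension of the twisted homogeneous coordinate ring of $f$; see \cite{AVdB90,Keeler00,LOZ25}.

The bound $k\le 2d-2$ is due to Dinh--Lin--Oguiso--Zhang \cite{DLOZ22} for compact K\"ahler manifolds.
Hu and Jiang \cite{HJ25} proved it in every characteristic, along with $\plov(f)\le(k/2+1)d$.
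In the other direction, Keeler \cite{Keeler00} obtained $\plov(f)\ge d+k$, and Lin--Oguiso--Zhang \cite{LOZ25} obtained $\plov(f)\ge d+2k-2$.
The best possible lower bound was found by Hu and Jiang, and our main purpose is to give a simpler proof of their theorem.

\begin{theorem}[{Hu--Jiang \cite[Theorem~1.1]{HJ26a}}]\label{thm:main}
If $\deg_1(f^n)\asymp n^k$, then
\[
\plov(f)\ge d+\frac{k(k+2)}{4}.
\]
For each pair $(d,k)$ that occurs, equality holds for some automorphism of an abelian variety.
Furthermore, $\plov(f)=d^2$ if and only if $k=2d-2$.
\end{theorem}

\begin{remark}\label{rmk:idea}
Here is the plan.
After passing to an iterate, $\Delta_n^j\cdot H^{d-j}$ is a polynomial in $n$, say of degree $a_j$.
The \emph{slopes} $s_j\coloneqq a_j-a_{j-1}$ add up to $\plov(f)$.
Proposition~\ref{prop:slopes} shows that
\[
s_1=k+1,\qquad s_j\ge1,\qquad s_d=1,\qquad s_{j+1}\ge s_j-2.
\]
Reading the last inequality forwards from $s_1$ gives the lower bound.
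Reading it backwards from $s_d$ gives $k\le 2d-2$ and $\plov(f)\le d^2$, together with the case of equality.

By comparison, the proof in \cite{HJ26a} identifies $\plov(f)-d$ with the degree of a polynomial in $d$ variables, and takes a nonzero coefficient of that polynomial from \cite[Theorem~3.2]{HJ25}.
The latter theorem is a simultaneous induction on six statements about limits of products of nef classes modulo weak numerical equivalence.
The characterization of $\plov(f)=d^2$ also uses the bound $(k/2+1)d$, which rests on restricted partitions and representations of $\mathfrak{sl}_2$.
None of this is needed below.
Beyond basic properties of ample classes, our only geometric input is the Hodge index theorem.
\end{remark}

For $d\ge4$ and $k\le 2d-4$, Hu and Jiang also showed that $\plov(f)\le d(d-2)+2\lfloor d/4\rfloor$ \cite[Theorem~1.3]{HJ26a}.
Their \emph{Second Gap Principle} \cite[Conjecture~1.9]{HJ26a}, which they verified for $d\le7$, predicts that the right-hand side can be lowered to $d(d-2)+2$.
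One further observation on the slopes proves this in every dimension.
It plays no role in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:gap}
Suppose that $d\ge2$ and $\deg_1(f^n)\asymp n^k$ with $k\neq 2d-2$. Then
\[
\plov(f)\le (d-1)^2+1,
\]
with equality if and only if $k=2d-4$.
\end{theorem}

\begin{remark}\label{rmk:credit}
The work closest to our method is \cite{HJ26b,Hu26}.
In \cite{HJ26b}, Hu and Jiang use a Lorentzian Ptolemy inequality to show that the growth exponents $\mu_j$ of $(f^n)^*H^j\cdot H^{d-j}$ satisfy $2\mu_j-\mu_{j-1}-\mu_{j+1}\le4$.
They recover $k\le2d-2$ and $\plov(f)\le d^2$ by this method, and refer to \cite{HJ26a} for the lower bound.
Our inequality $2a_j-a_{j-1}-a_{j+1}\le2$ is an analogue for orbit sums, and the estimate behind it is of the same kind as \cite[Lemma~3.1]{HJ26b} and \cite[Proposition~2.4]{Hu26}.
The additional point is that $\Delta_n$ varies at relative speed $O(1/n)$; see \eqref{eq:slow}.
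This produces the constant $2$, which is what Theorem~\ref{thm:main} requires.

The polynomiality of $\Delta_n$ goes back to \cite{AVdB90,Keeler00}, and the inequality $s_j\ge1$ already underlies the lower bounds in \cite{Keeler00,LOZ25}.
The operator $\log f^*$ is used as in \cite{HJ26a}, and the polynomial $\Psi$ in the proof of Theorem~\ref{thm:gap} is a variant of the dynamical intersection polynomial introduced there.
The extremal examples are the known ones \cite{LOZ25,Hu24}.
\end{remark}

\section{Orbit sums and intersection numbers}\label{sec:orbit}

In Sections~\ref{sec:orbit} and~\ref{sec:slopes}, we suppose that $d\ge2$ and $\deg_1(f^n)\asymp n^k$.

\subsection{Positivity and the Hodge index theorem}

For classes $D,A$ in the real N\'eron--Severi space $\N^1(X)_\bR$, we write $\pm D\le A$ if both $A-D$ and $A+D$ are nef.
Every class $D$ satisfies $\pm D\le cH$ for some $c>0$.
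Moreover,
\begin{equation}\label{eq:compare}
\pm M_i\le A_i\ \text{ for } 1\le i\le d
\quad\Longrightarrow\quad
|M_1\cdots M_d|\le A_1\cdots A_d.
\end{equation}
To see this, write $A_i$ and $M_i$ as the sum and the difference of the nef classes $(A_i\pm M_i)/2$, and expand both products.
In particular, neither $k$ nor $\plov(f)$ depends on $H$.

\begin{theorem}[{Hodge index theorem; see \cite[Expos\'e~XIII, Corollaire~7.4]{SGA6}, \cite[Proposition~2.9]{Hu20}}]\label{thm:hodge}
For ample divisors $A_1,\ldots,A_{d-2}$, the bilinear form
\[
q(D,D')\coloneqq D\cdot D'\cdot A_1\cdots A_{d-2}
\]
on $\N^1(X)_\bR$ is nondegenerate and has exactly one positive eigenvalue.
In particular, if $B$ is an ample class and $q(B,D)=0$, then $q(D,D)\le0$.
\end{theorem}

\subsection{Reduction to the unipotent case}

This reduction is standard.
By \eqref{eq:compare}, we have $(f^n)^*D\cdot D'\cdot H^{d-2}=O(n^k)$ for all classes $D,D'$.
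As this pairing is nondegenerate, the eigenvalues of $f^*$ on $\N^1(X)_\bR$ have modulus at most $1$.
Since $f^*$ is an automorphism of the lattice $\N^1(X)$, they are roots of unity by Kronecker's theorem.
Hence $(f^e)^*$ is unipotent for some $e\ge1$.
Now
\[
\Delta_n\bigl(f^e,\Delta_e(f,H)\bigr)=\Delta_{en}(f,H),
\]
and $\Delta_n^d$ increases with $n$.
So replacing $f$ by $f^e$ changes neither $\plov(f)$ nor $k$, and we may impose the following.

\begin{assumption}\label{assum}
We have $d\ge 2$ and $\deg_1(f^n)\asymp n^k$, and $f^*=\exp(L)$ for a nilpotent operator $L$ on $\N^1(X)_\bR$.
\end{assumption}

The polynomial $\exp(tL)H\cdot H^{d-1}$ has degree $k$ and is positive at every $t\in\bZ$.
Thus $k$ is a nonnegative even integer.

\subsection{Interpolation of orbit sums}

Since $(f^i)^*H$ is polynomial in $i$, there is a polynomial
\[
\Delta(t)=\sum_{i=1}^m t^iD_i,\qquad D_i\in\N^1(X)_\bR,
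\]
such that $\Delta(n)=\Delta_n$ for all integers $n\ge0$.
For all real $u$ and $t$, the operator $\exp(uL)$ preserves intersection numbers, and
\begin{equation}\label{eq:shift}
\exp(uL)\Delta(t)=\Delta(t+u)-\Delta(u).
\end{equation}
Indeed, both assertions are polynomial identities that hold at nonnegative integers.

\emph{From now on, $n$ ranges over the positive multiples of $m$.}
These values suffice for comparing degrees of polynomials.
The next lemma is a crude form of Markov's inequality.

\begin{lemma}\label{lem:interpolation}
There is a constant $C>0$, independent of $n$, such that
\begin{equation}\label{eq:coeff}
\pm n^iD_i\le C\Delta(n)\qquad(1\le i\le m)
\end{equation}
and
\begin{equation}\label{eq:slow}
\pm nH\le C\Delta(n),\qquad \pm n\Delta'(n)\le C\Delta(n).
\end{equation}
\end{lemma}

\begin{proof}
For $1\le \ell\le m$, the class
\[
\Delta(\ell n/m)=\sum_{i=1}^m(\ell/m)^i\,n^iD_i
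\]
is a partial sum of the orbit sum $\Delta_n$, so $\pm\Delta(\ell n/m)\le\Delta(n)$.
The Vandermonde matrix $\bigl((\ell/m)^i\bigr)_{\ell,i}$ is invertible and does not depend on $n$.
Solving for the classes $n^iD_i$ gives \eqref{eq:coeff}.
After enlarging $C$, we get \eqref{eq:slow}, because
\[
nH=n\Delta(1)=\sum_i n^{1-i}\,n^iD_i
\qquad\text{and}\qquad
n\Delta'(n)=\sum_i i\,n^iD_i
\]
are combinations of the classes $n^iD_i$ with bounded coefficients.
\end{proof}

\section{Slopes of mixed intersection numbers}\label{sec:slopes}

We keep Assumption~\ref{assum}. For $0\le j\le d$, put
\[
W_j(t)\coloneqq\Delta(t)^j\cdot H^{d-j}\in\bR[t],\qquad a_j\coloneqq\deg W_j,
\]
and let $s_j\coloneqq a_j-a_{j-1}$ for $j\ge1$.
Since $W_j(n)>0$, we have $W_j(n)\asymp n^{a_j}$.
As $a_0=0$ and $a_d=\plov(f)$,
\begin{equation}\label{eq:sum}
\plov(f)=s_1+\cdots+s_d.
\end{equation}

We first record what the invariance of intersection numbers says about $W_j$.
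Set $P_j(t)\coloneqq\Delta(t)^j\cdot LH\cdot H^{d-j-1}$ for $j<d$, and $P_d\coloneqq0$.

\begin{lemma}\label{lem:invariance}
For $1\le j\le d$, the polynomial $W_j'+(d-j)P_j$ has degree at most $a_{j-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:shift}, for every $u\in\bR$,
\[
W_j(t)=\bigl(\Delta(t+u)-\Delta(u)\bigr)^j\cdot\bigl(\exp(uL)H\bigr)^{d-j}.
\]
Differentiating at $u=0$ gives
\[
W_j'(t)+(d-j)P_j(t)=j\,\Delta(t)^{j-1}\cdot D_1\cdot H^{d-j}.
\]
At $t=n$, the right-hand side is $O(W_{j-1}(n))$ by \eqref{eq:compare}.
\end{proof}

\begin{proposition}\label{prop:slopes}
The slopes have the following properties.
\begin{enumerate}
\item $s_1=k+1$, $s_d=1$, and $s_j\ge1$ for $1\le j\le d$.
\item $s_{j+1}\ge s_j-2$ for $1\le j\le d-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) From $W_1(n+1)-W_1(n)=\deg_1(f^n)$ we get $s_1=k+1$.
By \eqref{eq:compare} and \eqref{eq:slow}, we have $nW_{j-1}(n)\le CW_j(n)$, so $s_j\ge1$.
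Lemma~\ref{lem:invariance} with $j=d$ says that $a_d-1\le a_{d-1}$, so $s_d=1$.

(2) By (1), we may assume that $s_j\ge2$.
Then $\deg W_j'=a_j-1>a_{j-1}$, and Lemma~\ref{lem:invariance} forces $\deg P_j=a_j-1$.
Hence the rational function $\rho\coloneqq P_j/W_j$ satisfies, for some $c\ne0$,
\begin{equation}\label{eq:rho}
\rho(t)\sim c/t\quad\text{and}\quad\rho'(t)\sim-c/t^2\qquad\text{as }t\to\infty.
\end{equation}
Consider the following class and bilinear form, both depending on $t$:
\[
G\coloneqq LH-\rho H,\qquad q(D,D')\coloneqq D\cdot D'\cdot\Delta^{j-1}\cdot H^{d-j-1}.
\]
Note that $q(H,H)=W_{j-1}$ and $q(\Delta,\Delta)=W_{j+1}$.
By the choice of $\rho$, we have $\Delta^j\cdot G\cdot H^{d-j-1}=0$ identically in $t$.
This identity and its derivative read
\begin{equation}\label{eq:orthogonal}
q(\Delta,G)=0,\qquad j\,q(\Delta',G)=\rho'\,W_j.
\end{equation}

Now take $t=n$.
By \eqref{eq:slow}, the class $B\coloneqq(C+1)\Delta+n\Delta'$ is ample, and $\pm B\le(2C+1)\Delta$.
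Put $\alpha\coloneqq q(B,G)$ and $\beta\coloneqq q(B,\Delta)$.
The class $\alpha\Delta-\beta G$ is $q$-orthogonal to $B$, so its square is nonpositive by Theorem~\ref{thm:hodge}.
Since $q(\Delta,G)=0$, this means that
\begin{equation}\label{eq:key}
\alpha^2\,W_{j+1}(n)\le-\beta^2\,q(G,G).
\end{equation}
By \eqref{eq:orthogonal}, we have $\alpha=n\rho'(n)W_j(n)/j$.
Also, $\pm G\le C'H$ with $C'$ independent of $n$, because $\rho(n)$ is bounded.
Therefore \eqref{eq:rho} and \eqref{eq:compare} give
\[
|\alpha|\asymp n^{a_j-1},\qquad \beta=O(n^{a_{j+1}}),\qquad q(G,G)=O(n^{a_{j-1}}).
\]
Comparing exponents in \eqref{eq:key}, we find
\[
2(a_j-1)+a_{j+1}\le2a_{j+1}+a_{j-1},
\]
which is the inequality $s_{j+1}\ge s_j-2$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:gap}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d=1$, then $f^*$ preserves degrees of divisors, so $k=0$ and $\plov(f)=1$, and all assertions hold.
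For $d\ge2$, we may impose Assumption~\ref{assum}.
Write $k=2r$.
Proposition~\ref{prop:slopes} gives
\begin{equation}\label{eq:squeeze}
\max\{1,\ 2r+1-2(j-1)\}\le s_j\le2(d-j)+1\qquad(1\le j\le d).
\end{equation}
For $j=1$, this shows that $r\le d-1$.
Summing over $j$ and using \eqref{eq:sum}, we obtain
\begin{equation}\label{eq:bounds}
d+\frac{k(k+2)}4=(r+1)^2+(d-r-1)\le\plov(f)\le d^2.
\end{equation}
If $k=2d-2$, the two bounds agree, so $\plov(f)=d^2$.
Conversely, if $\plov(f)=d^2$, every upper bound in \eqref{eq:squeeze} is attained, and so $k+1=s_1=2d-1$.

It remains to attain the lower bound for each $0\le r\le d-1$.
Let $E$ be an elliptic curve, $X=E^d$, and $H=\sum_i\pr_i^*[0]$.
Numerically, $H^{d-1}$ is $(d-1)!$ times the sum of the coordinate axes, and multiplication by $b\in\bZ$ on $E$ has degree $b^2$.
Thus the automorphism $f$ given by a matrix $M\in\mathrm{GL}_d(\bZ)$ satisfies
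\[
\deg_1(f^n)=(d-1)!\sum_{i,\ell}\bigl((M^n)_{i\ell}\bigr)^2.
\]
Let $g$ be the automorphism of $E^{r+1}$ given by a single unipotent Jordan block, and take $f=g\times\id$ on $E^{r+1}\times E^{d-r-1}$.
By the formula above, both $\deg_1(g^n)$ and $\deg_1(f^n)$ grow like $n^{2r}$.
The equivalence just proved gives $\plov(g)=(r+1)^2$.
Write $H=H'+H''$ according to the two factors.
Then $\Delta_n(f,H)=\Delta_n(g,H')+nH''$, whence
\[
\Delta_n(f,H)^d\asymp n^{d-r-1}\,\Delta_n(g,H')^{r+1}.
\]
So $\plov(f)=(r+1)^2+(d-r-1)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Impose Assumption~\ref{assum} again.
By Theorem~\ref{thm:main} and \eqref{eq:bounds}, we have $a_d<d^2$.
We shall deduce that $s_{d-1}=1$.
Consider the symmetric polynomial
\[
\Psi(x_1,\ldots,x_d)\coloneqq\Delta'(x_1)\cdots\Delta'(x_d)
=\sum_{i_1,\ldots,i_d}i_1\cdots i_d\,(D_{i_1}\cdots D_{i_d})\,x_1^{i_1-1}\cdots x_d^{i_d-1}.
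\]
Its integral over $[0,n]^d$ is $W_d(n)$.
Hence $\Psi\neq0$, and its total degree $\delta$ satisfies $a_d\le d+\delta$.
Let $F$ be the homogeneous part of $\Psi$ of degree $\delta$.
For $0\le j\le d$, we claim that
\begin{equation}\label{eq:monomial}
F(x_1,\ldots,x_j,0,\ldots,0)\not\equiv0\quad\Longrightarrow\quad a_j\ge j+\delta.
\end{equation}
Indeed, the hypothesis provides a nonzero number $w=D_{i_1}\cdots D_{i_j}\cdot D_1^{d-j}$ with $i_1+\cdots+i_j=j+\delta$, and $n^{j+\delta}|w|=O(W_j(n))$ by \eqref{eq:compare} and \eqref{eq:coeff}.
The case $j=d$ gives $a_d=d+\delta$ (compare \cite[Theorem~3.12]{HJ26a}), so $\delta<d(d-1)$.

Suppose that $F$ vanishes on the hyperplane $x_{d-1}=x_d$.
Then the polynomial $F/(x_{d-1}-x_d)$ is antisymmetric in these two variables, so it is again divisible by $x_{d-1}-x_d$.
By symmetry, $F$ is divisible by $\prod_{i<\ell}(x_i-x_\ell)^2$, which has degree $d(d-1)>\delta$.
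This is impossible, so $F$ is nonzero at some point with $x_{d-1}=x_d$.

Differentiating \eqref{eq:shift} in $t$ gives $\Delta'(t+u)=\exp(uL)\Delta'(t)$.
Thus $\Psi$ is invariant under simultaneous translation of its variables; equivalently, it is annihilated by $\sum_i\partial/\partial x_i$.
The same then holds for its homogeneous part $F$.
Consequently, $F$ is nonzero at some point with $x_{d-1}=x_d=0$.
Now \eqref{eq:monomial} gives $a_{d-2}\ge a_d-2$, that is, $s_{d-1}+s_d\le2$.
Hence $s_{d-1}=s_d=1$.

By Proposition~\ref{prop:slopes}(2), it follows that $s_j\le2(d-1-j)+1$ for $1\le j\le d-1$.
Summing, we get $\plov(f)\le(d-1)^2+1$.
Equality forces $s_1=2d-3$, that is, $k=2d-4$.
Conversely, for $k=2d-4$ the lower bound in \eqref{eq:bounds} equals $(d-1)^2+1$.
\end{proof}

\end{document}
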